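\documentclass[a4paper,UKenglish]{lipics-v2016}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\vinit}{v_{\mathsf{init}}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pay}{\mathsf{payoff}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\Hist}{\mathbf{Hist}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\acVal}{\mathbf{acVal}}

\title{A Short Proof of the Value-based Characterization of Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorrunning{}
\Copyright{}

\begin{document}

\maketitle

\begin{abstract}
\emph{Admissible} strategies in quantitative graph games were characterized by
Brenguier, P\'erez, Raskin and Sankur in terms of the antagonistic and
cooperative values of histories. First, we give a direct proof of their theorem,
with one short argument for each implication. It needs no auxiliary lemma and no
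approximation of values, and uses only the order on payoffs. Second, we show
that the same proof characterizes admissibility in games that do not satisfy
their assumption that worst-case optimal strategies exist.
\end{abstract}

\section{Introduction}

A player who knows nothing about the intentions of the others can still discard
a strategy when some alternative is never worse and sometimes better. The
strategies that remain are called \emph{admissible}. For infinite games on
graphs with Boolean objectives, they were studied by
Berwanger~\cite{berwanger07} and Faella~\cite{faella09}, and they underlie a
rule for the synthesis of reactive systems~\cite{brs17}.

Brenguier, P\'erez, Raskin and Sankur~\cite{bprs16} considered arbitrary real
payoffs. Their main result~\cite[Thm.~11]{bprs16} says that, if worst-case
optimal strategies exist, admissibility amounts to a comparison of four values
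at each history where the player moves. Their verification and synthesis
algorithms rest on this theorem. It has since been applied to discounted-sum
games~\cite{cpv19}, and related conditions have been obtained for quantitative
reachability games~\cite{mhl25}.

The closest later work is that of Basset, Jecker, Pauly, Raskin and Van den
Bogaard~\cite{bjprv18}. For generalised safety/reachability games, they recast
the theorem in terms of histories that witness non-admissibility. They also test
dominance between two strategies by comparing the best payoff of one with the
worst payoff of the other wherever the two first disagree. In mechanism design,
this comparison defines Li's \emph{obvious dominance}~\cite{li17}. We use it as
well, together with two operations already present in~\cite{bprs16}: changing a
strategy from one history onwards, and choosing the behaviour of the opponents
independently in two disjoint subtrees. None of these three ingredients is new.

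\subparagraph{Main contributions.}
First, we prove the theorem of~\cite{bprs16} in full generality, directly from
the definitions (Thm.~\ref{thm:main}). The proof treats admissibility as
maximality: a strategy that is at least as good as an admissible one has exactly
the same payoffs. This shortens both implications.
\begin{itemize}
\item For necessity, the original proof rewrites the negated condition in a
  separate lemma and obtains two cases. In each, it builds a better strategy and
  finds opponents against which the gain is strict. We never look for a strict
  gain. Maximality forces the given strategy to have the same values as
  \emph{every} worst-case optimal one, and the required equalities follow.
\item For sufficiency, the original proof tracks the antagonistic value along an
  outcome of a competing strategy. It then assembles a new strategy that follows
  this outcome and answers each deviation with a worst-case optimal strategy. We
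  observe that the competing strategy is \emph{itself} worst-case optimal at the
  point of disagreement, so neither step is needed.
\end{itemize}
The three $\varepsilon$-arguments of the original proof disappear too.
Second, the existence of worst-case optimal strategies is now used only once,
which lets us extend the characterization to all games
(Thm.~\ref{thm:general}).

\subparagraph{Example.}
In the game of Fig.~\ref{fig:example}, Player~1 moves to $x$, $y$ or $z$, and
Player~2 then selects the payoff. The move to $y$ has a better worst case and a
better best case than the move to $x$. Yet it does not dominate that move,
because a single strategy of Player~2 can answer $x$ with~$3$ and $y$ with~$2$.
To dominate, the \emph{worst} case of the new move must reach the \emph{best}
case of the old one, as it does when $y$ replaces $z$. Player~1 cannot guarantee
more than~$2$, so a move whose best case exceeds~$2$ cannot be dominated. Hence
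the admissible moves are those to $x$ and $y$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,
  one/.style={draw,rectangle,minimum size=5mm,inner sep=1pt},
  two/.style={draw,circle,minimum size=5mm,inner sep=1pt}]
  \node[one] (s) at (0,0) {$s$};
  \node[two] (x) at (-2,-0.9) {$x$};
  \node[two] (y) at (0,-0.9) {$y$};
  \node[two] (z) at (2,-0.9) {$z$};
  \node (x1) at (-2.5,-1.8) {$1$};
  \node (x2) at (-1.5,-1.8) {$3$};
  \node (y1) at (-0.5,-1.8) {$2$};
  \node (y2) at (0.5,-1.8) {$4$};
  \node (z1) at (2,-1.8) {$2$};
  \path (s) edge (x) edge (y) edge (z)
        (x) edge (x1) edge (x2)
        (y) edge (y1) edge (y2)
        (z) edge (z1);
\end{tikzpicture}
\caption{The square vertex belongs to Player~1 and the round ones to Player~2.
Numbers are sinks, labelled by the payoff of Player~1.}
\label{fig:example}
\end{figure}

\subparagraph{Structure of the paper.}
Sec.~\ref{sec:prelim} fixes the notation, Sec.~\ref{sec:main} proves the
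characterization, and Sec.~\ref{sec:ext} removes its assumption.

\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{bprs16}. A \emph{game} $\calG$ is played by
finitely many players on a finite directed graph in which every vertex has a
successor. The vertices are partitioned into sets $V_j$, one for each player~$j$,
and one vertex $\vinit$ is initial. An \emph{outcome} is an infinite path from
$\vinit$. A \emph{history} $h$ is a non-empty finite prefix of an outcome, and
$\last(h)$ is its last vertex. An outcome \emph{passes through} each of its
prefixes. Every player has an arbitrary function from outcomes to $\mathbb{R}$
that he wants to maximize. We fix a player~$i$ throughout, write $\pay$ for his
function, and omit the index $i$ from values.

A \emph{strategy} $\sigma$ of player~$i$ assigns a successor of $\last(h)$ to
each history $h$ with $\last(h) \in V_i$. A \emph{profile} $\tau$ of strategies
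of the other players does the same for all remaining histories. The outcome that
starts with $h$ and continues according to $\sigma$ and $\tau$ is
$\Out_h(\sigma,\tau)$. We abbreviate $\Out_{\vinit}(\sigma,\tau)$ to
$\Out(\sigma,\tau)$, and its payoff to $\pay(\sigma,\tau)$. The outcomes of the
form $\Out(\sigma,\tau)$, and their prefixes, are \emph{compatible} with
$\sigma$. Let $\Hist_i(\sigma)$ be the set of histories that are compatible with
$\sigma$ and end in $V_i$.

\subparagraph{Dominance.}
Write $\sigma' \succcurlyeq \sigma$ if $\pay(\sigma',\tau) \ge \pay(\sigma,\tau)$
for all $\tau$. If moreover the inequality is strict for some $\tau$, then
$\sigma'$ \emph{weakly dominates} $\sigma$. A strategy is \emph{admissible} when
no strategy weakly dominates it. Equivalently, $\sigma$ is admissible when
$\sigma' \succcurlyeq \sigma$ implies $\pay(\sigma',\tau) = \pay(\sigma,\tau)$
for all $\tau$.

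\subparagraph{Values.}
The \emph{antagonistic} and \emph{cooperative values} of $\sigma$ at $h$ are
\[
  \aVal(h,\sigma) = \inf_\tau \pay\big(\Out_h(\sigma,\tau)\big),
  \qquad
  \cVal(h,\sigma) = \sup_\tau \pay\big(\Out_h(\sigma,\tau)\big).
\]
Put $\aVal(h) = \sup_\sigma \aVal(h,\sigma)$, and call $\sigma$ \emph{worst-case
optimal at $h$} if it attains this supremum. The \emph{antagonistic-cooperative
value} of $h$ is
\[
  \acVal(h) = \sup \{ \cVal(h,\sigma) \mid
  \sigma \text{ is worst-case optimal at } h \}.
\]
Values may be infinite, and $\sup\emptyset = -\infty$.

If $h$ is compatible with $\sigma$, the outcomes $\Out_h(\sigma,\tau)$ are exactly
the outcomes through $h$ that are compatible with $\sigma$. Indeed, any $\tau$
can be made to follow $h$ by changing it on proper prefixes of $h$, and
$\Out(\sigma,\tau) = \Out_h(\sigma,\tau)$ whenever the former passes through $h$.
For such $h$, the two values of $\sigma$ are therefore the infimum and the
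supremum of $\pay(\sigma,\tau)$ over those $\tau$ for which $\Out(\sigma,\tau)$
passes through $h$.

\section{Proof of the Value-based Characterization}\label{sec:main}

As in~\cite{bprs16}, let $\star(h,\sigma)$ denote the condition
\begin{align}
  & \cVal(h,\sigma) > \aVal(h) \label{eq:hope}\\
  \text{or}\quad
  & \aVal(h,\sigma) = \cVal(h,\sigma) = \aVal(h) = \acVal(h). \label{eq:flat}
\end{align}
In words, $\sigma$ either keeps a chance of earning more than can be guaranteed,
or it earns exactly that amount, and no strategy with the same guarantee can ever
earn more.

\begin{theorem}[{\cite[Thm.~11]{bprs16}}]\label{thm:main}
Assume that player~$i$ has a worst-case optimal strategy at every history of
$\calG$. Then a strategy $\sigma$ of player~$i$ is admissible if, and only if,
$\star(h,\sigma)$ holds for every $h \in \Hist_i(\sigma)$.
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$}
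Let $\sigma$ be admissible, and suppose that~\eqref{eq:hope} fails at
$h \in \Hist_i(\sigma)$. Let $\sigma'$ be any worst-case optimal strategy at $h$,
so that
\begin{equation}\label{eq:above}
  \cVal(h,\sigma) \le \aVal(h,\sigma').
\end{equation}
Without changing its values at $h$, we may let $\sigma'$ agree with $\sigma$ on
all histories that do not have $h$ as a prefix. Against each $\tau$, the outcomes
of $\sigma$ and $\sigma'$ then either both pass through $h$, or both avoid $h$
and coincide. So~\eqref{eq:above} gives $\sigma' \succcurlyeq \sigma$. By
admissibility, the two strategies have equal payoffs against every $\tau$, whence
\begin{equation}\label{eq:same}
  \aVal(h,\sigma) = \aVal(h,\sigma')
  \quad\text{and}\quad
  \cVal(h,\sigma) = \cVal(h,\sigma').
\end{equation}
This holds for every worst-case optimal $\sigma'$, and there is at least one.
Thus $\aVal(h,\sigma) = \aVal(h)$ and $\cVal(h,\sigma) = \acVal(h)$. Since
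$\aVal(h,\sigma) \le \cVal(h,\sigma) \le \aVal(h)$, we obtain~\eqref{eq:flat}.

\smallskip
\fbox{$\Leftarrow$}
Let $\sigma' \succcurlyeq \sigma$ and fix $\tau$. We show that
$\pay(\sigma',\tau) \le \pay(\sigma,\tau)$. We may suppose that
$\Out(\sigma,\tau) \ne \Out(\sigma',\tau)$; let $h$ be their longest common
prefix. As both follow $\tau$, we have $h \in \Hist_i(\sigma)$ and
$\sigma(h) \ne \sigma'(h)$.

Take any outcomes $\rho$ and $\rho'$ through $h$, compatible with $\sigma$ and
$\sigma'$ respectively. They separate at $h$, where player~$i$ moves, so a single
profile $\tau'$ can follow $\rho$ on the prefixes of $\rho$ and $\rho'$ on the
prefixes of $\rho'$. Hence
$\pay(\rho) = \pay(\sigma,\tau') \le \pay(\sigma',\tau') = \pay(\rho')$. Taking
the supremum over $\rho$ and the infimum over $\rho'$ gives
\begin{equation}\label{eq:squeeze}
  \cVal(h,\sigma) \le \aVal(h,\sigma') \le \aVal(h).
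\end{equation}
This excludes~\eqref{eq:hope}, so~\eqref{eq:flat} holds. The two ends
of~\eqref{eq:squeeze} are then equal, which makes $\sigma'$ worst-case optimal at
$h$. Therefore
\[
  \pay(\sigma',\tau) \le \cVal(h,\sigma') \le \acVal(h)
  = \aVal(h,\sigma) \le \pay(\sigma,\tau). \qedhere
\]
\end{proof}

\section{Extensions and Future Work}\label{sec:ext}

The proof of Thm.~\ref{thm:main} is complete. We now record what else the same
argument gives.

\smallskip
\noindent\textbf{Games without worst-case optimal strategies.}
The second half of the proof does not use the assumption, so $\star$ is
sufficient for admissibility in every game. It is not always necessary.

\begin{example}[An admissible strategy that violates $\star$]
Player~1 owns only the initial vertex $s$. From there he can stay in $s$, move to
a sink $t$, or move to a vertex $r$ where Player~2 chooses between sinks $\ell_0$
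and $\ell_1$. The outcomes $s^\omega$, $s^n t^\omega$ and $s^n r \ell_b^\omega$
pay $0$, $1 - 1/n$ and $b$, respectively. Then $\aVal(s) = 1$ is not attained,
and $\acVal(s) = -\infty$. Let $\sigma$ move to $r$ at once. We have
$\aVal(s,\sigma) = 0$ and $\cVal(s,\sigma) = 1$, so $\star(s,\sigma)$ fails.
However, if Player~2 chooses $\ell_1$ after the history $sr$ and $\ell_0$
otherwise, then $\sigma$ earns~$1$, while every strategy with a different first
move earns less. So $\sigma$ is admissible.
\end{example}

The condition that is correct in all games asks that the pair
$(\cVal(h,\sigma),\aVal(h,\sigma))$ be lexicographically at least
$(\aVal(h),\acVal(h))$.

\begin{theorem}\label{thm:general}
In any game, a strategy $\sigma$ of player~$i$ is admissible if, and only if,
every $h \in \Hist_i(\sigma)$ satisfies~\eqref{eq:hope} or
\begin{equation}\label{eq:tie}
  \cVal(h,\sigma) = \aVal(h)
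  \quad\text{and}\quad
  \aVal(h,\sigma) \ge \acVal(h).
\end{equation}
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$}
Let $\sigma$ be admissible, and suppose that~\eqref{eq:hope} fails at
$h \in \Hist_i(\sigma)$. If a worst-case optimal strategy exists at $h$, the
previous proof gives~\eqref{eq:flat}, hence~\eqref{eq:tie}. Otherwise
$\acVal(h) = -\infty$, and we only need $\aVal(h) \le \cVal(h,\sigma)$. The
derivation of~\eqref{eq:same} applies to every $\sigma'$ that
satisfies~\eqref{eq:above}, and yields
$\aVal(h,\sigma') = \aVal(h,\sigma) \le \cVal(h,\sigma)$. So no $\sigma'$
satisfies~\eqref{eq:above} strictly, as required.

\smallskip
\fbox{$\Leftarrow$}
The previous proof needs~\eqref{eq:flat} only to equate the ends
of~\eqref{eq:squeeze} and to get $\acVal(h) \le \aVal(h,\sigma)$. These are the
two parts of~\eqref{eq:tie}.
\end{proof}

\smallskip
\noindent\textbf{Other arenas and payoffs.}
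We used neither the finiteness of the graph nor any arithmetic on payoffs. Both
theorems therefore hold, with the same proofs, on infinite graphs and for payoffs
in any complete linear order, such as $\mathbb{R} \cup \{-\infty,+\infty\}$. In
that case $\sup\emptyset$ is the least element of the order.

\smallskip
\noindent\textbf{Restricted sets of strategies.}
The proof modifies a strategy of player~$i$ once, and combines two behaviours of
his opponents once. Iterated elimination, which~\cite{bprs16} leaves for future
work, restricts the strategies available to each player. To carry the argument
over, one would need suitable versions of these two operations on the surviving
strategies. We do not address this here.

\end{document}
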